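# The Complexity of the Uniform Measure of Regular Sets of Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is to compute the probability that a random infinite binary tree belongs to a regular language. For every alternating parity automaton, we show that this probability can be computed in doubly exponential time and compared with a rational number in exponential space. Both bounds improve the known ones by an exponential. The first is optimal, because the algebraic degree can be doubly exponential already for non-deterministic safety automata. Deciding whether the measure is positive is NEXP-hard for these automata. For parity automata it is hard for exponential time with polynomially many alternations. For first-order sentences without the descendant relation, it is complete for doubly exponential time with polynomially many alternations.

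## 1. Introduction

Label the nodes of the infinite binary tree independently and uniformly at random. Every tree automaton then defines an event, and one may ask for its probability. This number is now known to be computable, but the known upper and lower bounds on the cost are far apart. This paper narrows that gap, and in two cases closes it.

**Related work.** Regular sets of trees are measurable by a theorem of Gogacz et al. [7]. Their measures were computed for deterministic automata by Chen et al. [3], and for game automata by Michalewski and Mio [12].

Our starting point is the work of Przybyłko and Skrzypczak [15]. For non-deterministic safety automata, they compute the measure in triply exponential time, decide comparisons in doubly exponential space, and prove EXP-hardness. For first-order logic (FO) without descendant, they give an algorithm in triply exponential space and prove EXPSPACE-hardness. They conjecture that the latter bound is tight.

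Niwiński, Przybyłko, and Skrzypczak [14] treated weak alternating automata. They decide comparisons in doubly exponential time, using a formula over the reals with few quantifier blocks. Niwiński, Parys, and Skrzypczak [13] then covered all regular languages by means of a unary μ-calculus. Their bounds are triply exponential time for computing the measure and doubly exponential space for comparisons. To our knowledge these are the best bounds for the general problem.

**Our contribution.** The results are summarised below. The complexity classes are defined in Section 2.

| Input | Problem | Known | This paper |
|---|---|---|---|
| parity automaton | compute the measure | triply exponential time [13] | doubly exponential time, optimal |
| parity automaton | compare with a rational | in 2EXPSPACE [13], EXP-hard [15] | in EXPSPACE, AEXP(poly)-hard |
| safety automaton | compare with a rational | EXP-hard [15] | NEXP-hard |
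| FO without descendant | compute the measure | triply exponential space [15] | doubly exponential space |
| FO without descendant | positive measure | EXPSPACE-hard [15] | 2AEXP(poly)-complete |

The upper bounds hold for alternating automata, and the lower bounds for non-deterministic ones. Hardness persists under the promise that the measure is either $0$ or at least $1/2$. The last row shows that the conjecture of [15] fails unless EXPSPACE = 2NEXP. We also show that every algebraic number in $[0,1]$ is the measure of a safety language.

The upper bound for automata comes from a new proof of the theorem of [13]. Like that paper, we work with joint distributions of tuples of profiles, and like [14], we count quantifier blocks. The new step is to express quantification over certain measurable functions on trees by quantification over their distributions. For this we use the bivariate uniqueness criterion of Aldous and Bandyopadhyay [1].

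**Organization of the paper.** Section 2 fixes the notation. Section 3 gives an example of high algebraic degree. Sections 4 and 5 contain the algorithms for first-order logic and for automata. Section 6 proves the hardness results, and Section 7 lists what remains open.

## 2. Preliminaries

**Trees and measure.** A *tree* over a finite alphabet $\Gamma$ is a map $t\colon\{\mathtt L,\mathtt R\}^*\to\Gamma$. Its root is $\varepsilon$ and its subtree at $u$ is $t.u$. The *uniform measure* $\mu^*$ is the completed product of the uniform distributions on the labels. We write "a.e." for "$\mu^*$-almost everywhere".

A set of trees is *hereditary* if it is closed under taking subtrees. Every set $Z$ of measure $1$ has a hereditary subset of measure $1$, namely the trees all of whose subtrees lie in $Z$.

A tree is *generic* if every finite labelled tree occurs in it at arbitrarily large depths. By independence, almost every tree is generic.

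**Logic.** *FO without descendant* has equality, the root, the left child, right child, and child relations, and a predicate for each letter. The set of models of a sentence $\varphi$ is $\mathrm L(\varphi)$.

**Automata.** An *alternating parity automaton* $\mathcal A$ has a finite set of states $Q$, an initial state $q_I$, and priorities $\Omega\colon Q\to\{0,\dots,d-1\}$. Its transitions $\delta(q,a)$ are positive Boolean formulae over $Q\times\{\mathtt L,\mathtt R\}$. An infinite play is accepting if the largest priority seen infinitely often is even.

The automaton is *non-deterministic* if each transition is a disjunction of formulae $(p,\mathtt L)\wedge(p',\mathtt R)$. It is a *safety* automaton if $d=1$.

A *profile* is a map from trees to $\mathcal P(Q)$. Profiles are ordered by pointwise inclusion. Let $G_0(X_0,\dots,X_{d-1})(t)$ be the set of states $q$ such that $\delta(q,t(\varepsilon))$ is true when each atom $(p,c)$ is read as $p\in X_{\Omega(p)}(t.c)$. For $k<d$ and $\bar Y=(Y_{k+1},\dots,Y_{d-1})$, put
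$$G_{k+1}(\bar Y)=\begin{cases}\operatorname{gfp}X.\ G_k(X,\bar Y)&\text{for even }k,\\ \operatorname{lfp}X.\ G_k(X,\bar Y)&\text{for odd }k.\end{cases}$$

**Fact 2.1** (see [2, 13]). The automaton accepts $t$ from a state $q$ if and only if $q\in G_d(t)$.

Call an operator on profiles *tame* if it has three properties:

- it is monotone;
- it preserves measurability;
- for every hereditary $Z$, the restriction of its value to $Z$ depends only on the restrictions of its arguments to $Z$.

A tame operator respects equality a.e. The next lemma is a version of the measurability arguments in [7, 13].

**Lemma 2.2.** If $G(X,\bar Y)$ is tame, then so is $\bar Y\mapsto\operatorname{lfp}X.\,G(X,\bar Y)$. For measurable $\bar Y$, this least fixpoint

1. equals a.e. one of its approximants of countable ordinal index;
2. is contained a.e. in every $X$ that satisfies $X=G(X,\bar Y)$ a.e.

The dual statements hold for greatest fixpoints. In particular, all the operators $G_k$ are tame.

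*Proof.* Monotonicity and the restriction property pass to the approximants $X^\xi$ by transfinite induction, and hence to the fixpoint.

For countable $\xi$ the approximants are measurable. The expectation of $|X^\xi(t)|$ cannot increase uncountably many times, so $X^{\xi+1}=X^\xi$ a.e. for some countable $\xi$. Take a hereditary set of measure $1$ on which this equality holds. On that set all later approximants equal $X^\xi$. This gives (1) and measurability.

For (2), take a hereditary set of measure $1$ on which $X=G(X,\bar Y)$. By induction, every approximant is contained in $X$ on that set. ∎

**Complexity.** The class $\Sigma_k^{\mathrm{EXP}}$ is defined by alternating machines that run in time $2^{n^{O(1)}}$ in $k$ phases, the first of which is existential. Thus $\Sigma_1^{\mathrm{EXP}}=\mathrm{NEXP}$. Allowing polynomially many phases gives AEXP(poly), which is contained in EXPSPACE. With time $2^{2^{n^{O(1)}}}$ instead, we obtain 2AEXP(poly), which is contained in 2EXPSPACE.

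To *compute* a real algebraic number means to output its minimal polynomial and an isolating interval.

**Theorem 2.3** (Renegar [16, Part I, Theorems 1.1 and 1.2]). Consider a prenex formula over the ordered field $\mathbb R$ with at most one free variable and $\omega$ quantifier blocks. Suppose that it has at most $N\ge2$ variables, atoms, and connectives. Suppose also that its polynomials have degree at most $2$ and integer coefficients of at most $\ell$ bits.

Then an equivalent quantifier-free formula can be computed in time $\ell^{O(1)}2^{N^{O(\omega)}}$. A sentence of this form can be decided in space $(\ell N^\omega)^{O(1)}$.

The space bound is Renegar's parallel time bound, combined with the usual simulation of parallel time by space.

## 3. An example of high degree

We first show that the output alone can be of doubly exponential size, even if polynomials are written sparsely.

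**Theorem 3.1.** For every even $n\ge2$ there is a non-deterministic safety automaton with five letters and $O(n)$ states whose language has a measure of algebraic degree $D=2^{2^n-1}$. Every non-zero rational polynomial that vanishes at this measure has more than $D/2$ monomials.

*Proof.* Let $\Gamma=\{0,1,c_0,c_1,c_2\}$ and $N=2^n-1$. The *skeleton* of a tree starts at the root. It continues to the left child from the letters $0,1,c_1$, continues to both children from $c_2$, and stops at $c_0$. It is a Galton–Watson tree with $0$, $1$, $2$ children with probabilities $\frac15,\frac35,\frac15$. The mean is $1$, so the skeleton is almost surely finite.

A *block* $(i,c_e)$ is a leftward path that spells the $n$ bits of $i$, least significant first, followed by the marker $c_e$. A *$0$-tree* is a tree that starts with $(0,c_0)$. For $i>0$, define *$i$-trees* inductively by two clauses:

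- the tree starts with $(i,c_1)$ and the left subtree below the marker is an $(i-1)$-tree;
- the tree starts with $(i,c_2)$ and both subtrees below the marker are $i$-trees.

A tree with a finite skeleton is an $N$-tree exactly when every maximal path of the skeleton spells a sequence of blocks such that:

- the first number is $N$;
- a number is $0$ if and only if its marker is $c_0$;
- the number is kept after $c_2$ and decremented after $c_1$.

A non-deterministic word automaton with $O(n)$ states detects a violation. The format and the first two conditions need only a counter modulo $n+1$ and constant memory. For the last condition, it chooses a bit, remembers that bit and whether all lower bits are $0$, and moves $n+1$ letters forward, noting the marker on the way.

Our tree automaton guesses a path of the skeleton and runs this word automaton on it. If it reaches $c_0$, it requires that a violation has been found. Its language therefore has measure $1-x_N$, where $x_i$ is the measure of the set of $i$-trees.

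Put $K=5^{n+1}$ and $f(x)=Kx-x^2$. By independence, $x_0=1/K$ and $Kx_i=x_{i-1}+x_i^2$, that is, $x_{i-1}=f(x_i)$.

Extend the $5$-adic valuation $v$ to $\mathbb Q(x_N)$. If $v(x_{i-1})<0$, then $v(x_i)<0$ and $v(x_{i-1})=2v(x_i)$. Hence $v(x_N)=-(n+1)/2^N$. As $n+1$ is odd, the ramification index is at least $2^N=D$, and so is the degree of $x_N$. The polynomial $f^{\circ N}(x)-1/K$ has degree $D$ and vanishes at $x_N$, so it is irreducible.

Since $K>4$, every point of $[0,K]$ has two distinct $f$-preimages in $[0,K]$. Thus all $D$ conjugates of $1-x_N$ are real. By Descartes' rule of signs, a polynomial with $s$ monomials has at most $2s-1$ distinct real roots. This proves the last claim. ∎

## 4. First-order definable languages

**Theorem 4.1.** For sentences $\varphi$ of FO without descendant, deciding whether $\mu^*(\mathrm L(\varphi))>0$ is in 2AEXP(poly). The measure can be computed in doubly exponential space.

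As in [15], the measure is determined by a neighbourhood of the root. We avoid the Gaifman normal form used there by evaluating the sentence directly on neighbourhoods, in the manner of [6, 9].

*Proof.* Write $\varphi$ in prenex form, with $q$ quantifiers. Put $\rho_q=0$ and $\rho_i=3\rho_{i+1}+1$. The *view* of a tuple $\bar u=(\varepsilon,u_1,\dots,u_i)$ is the isomorphism type of the substructure induced by the nodes within distance $\rho_i$ of $\bar u$, with $\bar u$ marked. A view has $2^{2^{O(q)}}$ elements.

We claim that in a generic tree the view of $\bar u$ determines the set of views of the extensions $(\bar u,u)$. Let $\rho=\rho_{i+1}$. There are two cases.

- Suppose $u$ is within distance $2\rho+1$ of $\bar u$. Then all paths of length at most $\rho$ from $u$ lie inside the old view, and the new view can be read from it.
- Otherwise, the new view is the disjoint union of the $\rho$-neighbourhood of $\bar u$ and a $\rho$-ball that does not contain the root. Such a ball is specified by its labels and the last $\rho$ directions of $u$. By genericity, every choice of these data occurs far from $\bar u$.

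An alternating machine can therefore process each quantifier by guessing the next view, and evaluate the quantifier-free part in the last view. This takes doubly exponential time and at most $q$ phases.

The initial view is the prefix of the tree of height $\rho_0$. Hence the measure is the fraction of such prefixes on which the machine accepts. One more existential guess decides positivity. The accepted prefixes can be counted in doubly exponential space. ∎

## 5. Alternating parity automata

**Theorem 5.1.** Let $\mathcal A$ be an alternating parity automaton with $n$ states and $d$ priorities. The algebraic number $\mu^*(\mathrm L(\mathcal A))$ can be computed in time $|\mathcal A|^{O(1)}\,2^{2^{O(nd^2)}}$. It can be compared with a rational number of $\ell$ bits in space $(|\mathcal A|+\ell)^{O(1)}\,2^{O(nd^2)}$.

Defining a least or greatest fixpoint requires quantification over profiles. We show that it suffices to quantify over tuples of profiles that obey a finite bottom-up recursion. Such a tuple is determined by its distribution, and the distributions that occur are definable over the reals. Each priority then costs one quantifier block.

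### 5.1. Recursions

A *recursion* is a map $h\colon\Gamma\times S\times S\to S$, where $S$ is finite. A *solution* of $h$ is a measurable map $f$ from trees to $S$ such that
$$f(t)=h\big(t(\varepsilon),f(t.\mathtt L),f(t.\mathtt R)\big)\quad\text{a.e.}$$
The distribution of a solution is a fixpoint of the quadratic map
$$\mathcal F_h(\alpha)(s)=\frac1{|\Gamma|}\sum_{h(a,s',s'')=s}\alpha(s')\,\alpha(s'').$$
Let $h\times h$ be the recursion on $S\times S$ that applies $h$ in both coordinates with the same letter.

For Galton–Watson trees, the first part of the next lemma appears in the work of Johnson, Podder, and Skerman [8]. The second part is the finite case of [1, Theorem 11]. We include the short proof.

**Lemma 5.2.**

1. Two solutions of $h$ with the same distribution are equal a.e.
2. A fixpoint $\alpha$ of $\mathcal F_h$ is the distribution of a solution if and only if every fixpoint of $\mathcal F_{h\times h}$ with both marginals $\alpha$ is concentrated on the diagonal.

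*Proof.* Let $\mathcal F_h(\alpha)=\alpha$. Given a tree $t$, place independent $\alpha$-distributed values at depth $m$ and propagate them upwards by $h$. Let $\pi_m(t)$ be the distribution of the resulting value at the root. Since $\alpha$ is a fixpoint, $(\pi_m)$ is a bounded martingale with mean $\alpha$. Its a.e. limit $\pi$ satisfies
$$\pi(t)(s)=\sum_{h(t(\varepsilon),s',s'')=s}\pi(t.\mathtt L)(s')\,\pi(t.\mathtt R)(s''). \tag{1}$$

Suppose that $f$ is a solution with distribution $\alpha$. Then $\pi_m$ is the conditional distribution of $f$ given the labels at depths less than $m$. By Lévy's upward theorem, $\pi(t)$ is a.e. the point mass at $f(t)$. As $\pi$ depends only on $h$ and $\alpha$, this proves the first part.

Keep this $f$, and let $\beta$ be a fixpoint of $\mathcal F_{h\times h}$ with marginals $\alpha$. Propagate independent $\beta$-distributed pairs from depth $m$ of a random tree. The pair at the root has distribution $\beta$. Each of its coordinates equals $f(t)$ with probability $\mathbb E[\pi_m(t)(f(t))]$, which tends to $1$. So $\beta$ is concentrated on the diagonal.

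Conversely, by (1) and independence, $\beta=\mathbb E[\pi(t)\otimes\pi(t)]$ is a fixpoint of $\mathcal F_{h\times h}$ with marginals $\alpha$. If it is concentrated on the diagonal, then $\pi(t)$ is a.e. a point mass, say at $f(t)$. By (1), $f$ is a solution, and its distribution is $\mathbb E\pi=\alpha$. ∎

### 5.2. Fixpoints

For $k\le d$, consider tuples $(X_k,\dots,X_{d-1})$ that satisfy
$$X_i=G_0(\underbrace{X_i,\dots,X_i}_{i+1},X_{i+1},\dots,X_{d-1})\qquad(k\le i<d).$$
These equations define a recursion $h_k$ on $S_k=\mathcal P(Q)^{d-k}$. The set $S_d$ is a singleton. If $(X,\bar Y)$ solves $h_k$, then its *tail* $\bar Y$ solves $h_{k+1}$.

For $k<d$, call a solution $(X,\bar Y)$ of $h_k$

- *stable* if $X=G_k(X,\bar Y)$ a.e.;
- *exact* if $X=G_{k+1}(\bar Y)$ a.e.

Its *weight* is $(-1)^k\,\mathbb E|X(t)|$, which is a linear function of its distribution.

**Lemma 5.3.**

1. Every solution of $h_0$ is stable. For $k+1<d$, a solution $\bar Y=(Y_{k+1},\dots,Y_{d-1})$ of $h_{k+1}$ is stable if and only if $(Y_{k+1},\bar Y)$ is an exact solution of $h_k$.
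2. Every solution of $h_{k+1}$ is the tail of an exact solution of $h_k$.
3. A solution of $h_k$ is exact if and only if it is stable and has maximal weight among the stable solutions whose tails have the same distribution as its own tail.

*Proof.* (1) This follows from the definitions. Note that duplicating the first coordinate turns a solution of $h_{k+1}$ into a solution of $h_k$.

(2) Put $X=G_{k+1}(\bar Y)$. This profile is measurable by Lemma 2.2, and $X=G_k(X,\bar Y)$. For $j\ge1$ we have the fixpoint identity $G_j(\bar Z)=G_{j-1}(G_j(\bar Z),\bar Z)$. Applying it for $j=k,\dots,1$ gives $X=G_0(X,\dots,X,\bar Y)$. Hence $(X,\bar Y)$ solves $h_k$.

(3) Exact solutions are stable. Fix a solution $\bar Y$ of $h_{k+1}$, and let $(X,\bar Y)$ be the exact solution given by (2). Let $(X',\bar Y')$ be stable, with $\bar Y'$ distributed as $\bar Y$.

By Lemma 5.2(1), $\bar Y'=\bar Y$ a.e., so $X'=G_k(X',\bar Y)$ a.e. Lemma 2.2(2) now gives $X\subseteq X'$ a.e. for odd $k$, and $X'\subseteq X$ a.e. for even $k$. Thus the weight of $(X',\bar Y')$ is at most that of $(X,\bar Y)$. Equality holds precisely when $X'=X$ a.e., that is, when $(X',\bar Y')$ is exact. ∎

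### 5.3. The measure of the language

*Proof of Theorem 5.1.* By Lemma 5.2(2), the distributions of the solutions of $h_0$ are defined by a universal formula $\mathrm{Stable}_0(x)$ over the reals. It says that $x$ is a distribution fixed by $\mathcal F_{h_0}$, and that every distribution with both marginals $x$ fixed by $\mathcal F_{h_0\times h_0}$ gives mass $1$ to the diagonal.

Let $\mathrm{tail}$ be the linear map on distributions induced by deleting the first coordinate, and $\mathrm{dup}$ the one induced by duplicating it. Let $w_k$ be the weight. Define
$$\begin{aligned}
\mathrm{Exact}_k(x)&\equiv\mathrm{Stable}_k(x)\wedge\forall y\,\big(\mathrm{Stable}_k(y)\wedge\mathrm{tail}(y)=\mathrm{tail}(x)\to w_k(y)\le w_k(x)\big),\\
\mathrm{Stable}_{k+1}(x)&\equiv\mathrm{Exact}_k(\mathrm{dup}(x)).
\end{aligned}$$
By Lemma 5.3 and induction, these formulae define the distributions of the exact and of the stable solutions. For the second line, note that a solution with distribution $\mathrm{dup}(x)$ has its first two coordinates equal a.e., and its tail has distribution $x$.

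The only exact solution of $h_{d-1}$, up to a null set, is $G_d$. By Fact 2.1, the measure is therefore the unique $m$ such that
$$\exists x\,\Big(\mathrm{Exact}_{d-1}(x)\wedge m=\sum_{R\ni q_I}x(R)\Big). \tag{2}$$

By induction, $\mathrm{Stable}_k$ has a prenex form in $\Pi_{k+1}$, and $\mathrm{Exact}_k$ has one in $\Pi_{k+2}$. So (2) has $d+2$ quantifier blocks.

The formula $\mathrm{Stable}_0$ has $2^{O(nd)}$ variables and atoms. Each of the $d$ steps doubles these numbers and adds $2^{O(nd)}$, so the total remains $2^{O(nd)}$. All polynomials have degree at most $2$. After clearing denominators, their coefficients have $O(\log|\mathcal A|)$ bits. The formula can be written down in time $|\mathcal A|^{O(1)}2^{O(nd)}$.

Apply Theorem 2.3 with $N=2^{O(nd)}$ and $\omega=d+2$. Replacing the equation in (2) by the required comparison gives the space bound.

Quantifier elimination gives a quantifier-free definition of $\{m\}$ within the stated time. One of its non-zero polynomials must vanish at $m$. We factor these polynomials [10], isolate their real roots, and find the root that satisfies the definition. This takes time polynomial in the size of the definition. ∎

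**Remark 5.4.** By Theorem 3.1, for every fixed number of priorities the time needed to compute the measure is $2^{2^{\Theta(n)}}$, up to a factor polynomial in $|\mathcal A|$.

## 6. Complexity of computing the measure

### 6.1. Complexity for FO without descendant

**Theorem 6.1.** The positive measure problem for FO without descendant is 2AEXP(poly)-complete. Hardness holds over the alphabet $\{0,1\}$, for sentences of measure $0$ or $1$.

The point is that in a generic tree a first-order quantifier can range over all tables of doubly exponential size.

*Proof.* The upper bound is Theorem 4.1. For hardness, take an alternating machine that runs on an input $w$ for fewer than $D=2^{2^n}$ steps in $k$ phases, where $n$ and $k$ are polynomial in $|w|$.

The computation in one phase is a $D\times D$ table, described by a fixed number of binary relations on $\{0,\dots,D-1\}$. Acceptance is therefore expressed, over this set with its successor relation, by a second-order sentence of polynomial size:
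$$\exists\bar R_1\big(\psi_1\wedge\forall\bar R_2(\psi_2\to\cdots\psi_{\mathrm{acc}})\big).$$
The first-order formula $\psi_j$ says that $\bar R_j$ is a correct table of phase $j$, starting where the previous table ends, or from $w$ if $j=1$. The formula $\psi_{\mathrm{acc}}$ says that the last table is accepting. We translate this sentence to trees.

Given a formula $\alpha_0(\bar x,\bar y)$ that relates pairs of nodes, the standard doubling construction [6]
$$\alpha_{i+1}(\bar x,\bar y)\equiv\exists\bar z\,\forall\bar x'\bar y'\,\big((\bar x',\bar y')\in\{(\bar x,\bar z),(\bar z,\bar y)\}\to\alpha_i(\bar x',\bar y')\big)$$
defines its $2^n$-fold composition by a formula $\alpha_n$ of polynomial size. We use it twice.

- The step "both nodes move left, or both move right" gives the relation $E$ from $(x,y)$ to $(xu,yu)$, for $|u|=2^n$.
- The step "stay, or move to $(x\mathtt R,y\mathtt L)$" gives the relation $F$ from $(x,y)$ to $(x\mathtt R^m,y\mathtt L^m)$, for $m\le2^n$.

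Represent the numbers below $D$ by the nodes at depth $2^n$, which are definable from $E$. A number $j$ is the successor of $i$ if and only if $F$ relates $(u\mathtt L,u\mathtt R)$ to $(i,j)$ for some $u$.

Let a node $z$ represent the binary relation $\{(i,j):t(zij)=1\}$. Membership is definable, because $E$ relates $(\varepsilon,z)$ to $(i,z')$ exactly when $z'=zi$.

In a generic tree every binary relation on these numbers is represented by some node. Replacing each second-order quantifier by a quantifier over nodes thus gives a sentence of measure $1$ if $w$ is accepted, and of measure $0$ otherwise. ∎

### 6.2. Complexity for safety and parity automata

**Theorem 6.2.** Let $k$ be odd and $K\in\Sigma_k^{\mathrm{EXP}}$. Given a word $w$, one can construct in polynomial time a non-deterministic parity automaton over $\{0,1\}$, with priorities $0,\dots,k-1$, whose language has measure at least $1/2$ if $w\in K$ and measure $0$ otherwise. The same holds for $K\in\mathrm{AEXP(poly)}$, with $k$ polynomial in $|w|$.

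For $k=1$, this says that positive measure is NEXP-hard for non-deterministic safety automata.

Two earlier ideas lie behind the proof. Etessami and Yannakakis [5] simulate arithmetic circuits by monotone probabilistic systems. Etessami et al. [4] observe that extremal fixpoints are NP-hard already in dimension one. We need circuits of exponential size, and fixpoints nested so as to follow a quantifier prefix.

A *program* is a sequence $g_0,\dots,g_T$ of polynomials in a variable $r$. It starts with $0,1,\frac12,r$ and continues by instructions
$$g_i=g_{i_1}g_{i_2}-g_{i_3}g_{i_4}\qquad(i_1,\dots,i_4<i).$$
It *computes* $g_T$. A sum, difference, or product takes $O(1)$ instructions. A *succinct description* of a program consists of $T$ in binary and a Boolean circuit that maps $i$ to $(i_1,\dots,i_4)$.

We work with probabilities of rejection. Accordingly, $\mathrm{fp}_i$ denotes the least fixpoint for even $i$ and the greatest fixpoint for odd $i$.

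**Lemma 6.3.** Let $g$ be computed by a succinctly described program, and put
$$H(y)=\min\big(\{r\in[0,1]:r\,g(r)\ge y\}\cup\{1\}\big).$$
Let $y(r_1,\dots,r_{k-1})$ be an affine function whose coefficients, including the constant term, are non-negative dyadic numbers with sum at most $1$. One can construct in polynomial time a non-deterministic automaton over $\{0,1\}$, with priorities $0,\dots,k-1$, that rejects with probability
$$\mathrm{fp}_{k-1}r_{k-1}.\ \cdots\ \mathrm{fp}_1r_1.\ H\big(y(r_1,\dots,r_{k-1})\big).$$
The fixpoints are taken in $[0,1]$.

*Proof.* **Step 1: making the program monotone.** A *rule* is a map $[0,1]^m\to[0,1]$, with $m\le9$, that is affine and non-decreasing in each argument and takes dyadic values at Boolean points.

Give each index $i\le3$ the instruction $g_i=g_ig_1-g_0g_0$. Let $g_{i,0}=g_i$ for $i\le3$, and $g_{i,0}=0$ otherwise. Obtain $g_{i,\ell+1}$ by applying instruction $i$ to the polynomials $g_{j,\ell}$. Then $g_{i,\ell}=g_i$ for $\ell\ge i$, so $g_{T,T}=g$.

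Let $c=2^{-a}$, where $a\ge1$ is fixed in Step 2, and let $\beta(r)=(1+r)/8$. For $i,\ell\le T$ we define *quantities* $s_\ell$ and $w^\pm_{i,\ell}$. Writing $\Delta_j=w^+_{j,\ell}-w^-_{j,\ell}$, put
$$s_0=c\cdot\tfrac18,\qquad s_{\ell+1}=c\cdot\tfrac18\,s_\ell s_\ell,\qquad w^\pm_{i,0}=c\,\big(\beta(r)\pm\tfrac18g_{i,0}\big),$$
$$w^\pm_{i,\ell+1}=c\,\Big(\tfrac1{16}\sum_{m=1}^4\big(w^+_{i_m,\ell}+w^-_{i_m,\ell}\big)+\big(1-\tfrac c2\big)\beta(r)\pm\tfrac1{32}\big(\Delta_{i_1}\Delta_{i_2}-\Delta_{i_3}\Delta_{i_4}\big)\Big).$$
We treat the two factors $s_\ell$, and the eight entries $w^\pm_{i_m,\ell}$, as separate arguments, even when indices coincide.

Each right-hand side is then $c$ times a rule. This is immediate except for the last one. There the partial derivative in each of the eight entries is at least $\frac1{16}-\frac1{32}$, and the value lies between $\frac1{16}-\frac2{32}=0$ and $\frac12+\frac14+\frac2{32}<1$. Induction on $\ell$ gives
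$$w^\pm_{i,\ell}=c\beta(r)\pm s_\ell\,g_{i,\ell}(r).$$

We need one more rule:
$$\psi(r,r',r'',s,w,y)=\tfrac12r+\tfrac14r'+\tfrac14r''+\tfrac14(1-r)\big(sy+r'(w-c\beta(r''))\big).$$
Its partial derivatives are non-negative on the unit cube, and $\psi(\bar0)=0$, $\psi(\bar1)=1$. Substituting $r'=r''=r$, $s=s_T$, and $w=w^-_{T,T}$ gives the monotone map
$$\Psi(r,y)=r+\tfrac14s_T(1-r)\big(y-r\,g(r)\big).$$
Here $s_T$ is a positive constant. So the least $r$ with $\Psi(r,y)\le r$ is $H(y)$, that is,
$$\operatorname{lfp}r.\ \Psi(r,y)=H(y). \tag{3}$$

**Step 2: the automaton.** Name the quantities by binary strings of a common polynomial length. Take a Boolean circuit of polynomial size, with binary gates, that does three things:

- it tests whether its input is a name;
- it identifies which of the constantly many rules the named quantity uses;
- it computes the names of the arguments of that rule.

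The *valid address* of a quantity is its name followed by the values of all gates of this circuit. Let $a$ be the length of an address. The circuit does not depend on $c$, so this choice is not circular. If a string of length $a$ is not a valid address, then at most three of its bits witness this.

In a tree, call the first $a$ labels of the leftmost path its *address*. Read the next $e$ labels as a binary fraction $U\in[0,1)$. Here $e$ is polynomial, and is chosen so that the coefficients of $y$ and the values of all rules at Boolean points are multiples of $2^{-e}$. The *arguments* of the tree are its subtrees $t_1,\dots,t_9$ at the nodes $\mathtt L^{a+e+j}\mathtt R$. In a random tree, the address, $U$, and the arguments are independent.

If $b_1,\dots,b_m$ are random bits, independent of each other and of $U$, then every rule $f$ in use satisfies
$$\Pr\big[U<f(b_1,\dots,b_m)\big]=f(\mathbb Eb_1,\dots,\mathbb Eb_m). \tag{4}$$

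The automaton has states $q_0,\dots,q_{k-1}$ with identical transitions. The state $q_i$ has priority $i$, and $q_0$ is initial. It also has states $p$ and $p_y$ and auxiliary states, all of priority $0$.

When a rule is applied to a tree, the bit $b_j$ is defined according to the $j$-th argument of the rule:

- for $r$ (or $r'$, $r''$), it is $1$ when $t_j$ is rejected from $q_0$;
- for $y$, it is $1$ when $t_j$ is rejected from $p_y$;
- for a quantity $\xi$, it is $1$ when $t_j$ is rejected from $p$ and its address starts with the name of $\xi$.

The states behave as follows.

- From $p$, a tree is rejected exactly when its address is valid and $U<f(\bar b)$, where $f$ is the rule of the quantity named there.
- From $q_i$, a tree is rejected exactly when $U<\psi(\bar b)$, where the arguments $s,w$ of $\psi$ are the quantities $s_T,w^-_{T,T}$.
- From $p_y$, the automaton uses $U$ to choose a term of $y$, with probability equal to its coefficient. For the term $r_i$ it continues in $t_1$ from $q_i$. For the constant term it rejects. With the remaining probability it accepts.

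This behaviour can be implemented non-deterministically. To accept from $p$, the automaton may exhibit a witness that the address is invalid. Otherwise it guesses a vector $\bar b'$, checks that $U\ge f(\bar b')$, and certifies that $b_j=0$ whenever $b'_j=0$. This is correct because $f$ is monotone. The states $q_i$ are treated in the same way.

To certify $b_j=0$, the automaton either sends one of $q_0,p,p_y$ to $t_j$, or exhibits a position where the name in $t_j$ differs from the required name. So each argument receives a single state. The automaton stores only $O(1)$ positions and bits, and compares $U$ with one of polynomially many constants. Its size is therefore polynomial.

**Step 3: the measure.** Suppose the set of trees rejected from $q_0$ is given, and has measure $r$. By induction on $\ell$, this set determines, for each quantity $\xi$, the set of trees that carry the name $\xi$ and are rejected from $p$. The valid address of $\xi$ appears with probability $c$. By (4), that set has measure exactly $\xi$.

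Now complement the formula of Fact 2.1 and eliminate $p$, $p_y$, and the auxiliary states. The set of rejected trees is
$$\mathrm{fp}_{k-1}R_{k-1}.\ \cdots\ \mathrm{fp}_0R_0.\ F(R_0,\dots,R_{k-1}),$$
where $F$ is a tame operator on sets of trees. By (4), it satisfies
$$\mu^*(F(\bar R))=\Psi\Big(\mu^*(R_0),\ y\big(\mu^*(R_1),\dots,\mu^*(R_{k-1})\big)\Big).$$

It remains to pass from sets to numbers, as is done for game automata in [12]. Suppose the measure of the value of a tame operator is a monotone function of the measures of its arguments. Fix all arguments but one.

The measure of the least fixpoint is a fixpoint of that function. By induction and countable additivity, each countable approximant has measure at most the least fixpoint of the function. By Lemma 2.2(1), the measure of the least fixpoint thus equals the least fixpoint of the function. Greatest fixpoints are dual. Applying this $k$ times and using (3) proves the lemma. ∎

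The next lemma gives a polynomial that scans all bit strings of length $N$ along the real line.

**Lemma 6.4.** Let $M=2^N$, and let $\gamma\le\frac18$ be a power of two. Let $V$ be a polynomial in $N$ variables whose absolute value and Lipschitz constant (for the maximum norm) on $[0,1]^N$ are at most $C$. Write $v(j)$ for its value at the bits of $j\in\{0,\dots,M-1\}$, and assume $v(j)\ge1$. Then there is a polynomial $P$ with $P(0)=0$ such that:

1. each interval $[j,j+\gamma]$ contains a point $x$ with $P(x)\ge v(j)-\gamma$;
2. if $x\in[0,M]$ and $P(x)>0$, then $x\in[j,j+\gamma]$ and $P(x)<v(j)+\gamma$ for some $j$.

The polynomial $P(Mr)/r$ is computed by one evaluation of $V$ and $(N+\log(C/\gamma))^{O(1)}$ further instructions.

*Proof.* Let $\sigma$ be the $m$-fold iterate of $u\mapsto3u^2-2u^3$. Put
$$r=x/M,\qquad u_1=r,\qquad b_i=\sigma(u_i),\qquad u_{i+1}=2u_i-b_i.$$
We have $0\le\sigma(u)\le u$ on $[0,\frac12]$ and $u\le\sigma(u)\le1$ on $[\frac12,1]$. So all $u_i$ and $b_i$ lie in $[0,1]$ when $x\in[0,M]$. Define
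$$\Pi=\sum_{i=1}^Nb_i(1-b_i)+\Big(x-\frac\gamma2-\sum_{i=1}^N2^{N-i}b_i\Big)^2,$$
$$P=\big(1-(1-r)^{2^m}\big)\big(V(\bar b)-\Lambda\Pi\big).$$
We choose $\Lambda$ first, and then $m$.

If $P(x)>0$, then $\Pi<\rho:=C/\Lambda$. Each $b_i$ is then within $2\rho$ of a bit. Let $j$ be the number these bits spell. We get
$$|x-j-\gamma/2|\le\sqrt\rho+2M\rho\qquad\text{and}\qquad P(x)\le v(j)+2C\rho.$$
So (2) holds, for every $m$, once $\Lambda$ is a sufficiently large power of two, polynomial in $CM/\gamma$.

For (1), take $x=j+\gamma/2$. For $i\le N$, the fractional part $u_i^*$ of $2^{i-1}r$ is at distance at least $\gamma/(2M)$ from $\frac12$. Let $0<\eta\le\gamma/(4M^2)$.

On $[\frac14,\frac34]$, the map $3u^2-2u^3$ multiplies the distance from $\frac12$ by at least $\frac{11}8$. Elsewhere it multiplies the distance from the nearest bit by at most $\frac34$. Hence, for a suitable $m=O(\log(1/\eta))$, the map $\sigma$ sends each point at distance at least $\gamma/(4M)$ from $\frac12$ to within $\eta$ of its nearest bit. We may also assume $(1-r)^{2^m}\le\eta$, because $r\ge\gamma/(2M)$.

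By induction on $i$, we have $|u_i-u_i^*|\le(2^{i-1}-1)\eta$, and $b_i$ is within $\eta$ of the $i$-th bit of $j$. Therefore $\Pi\le N\eta+(M\eta)^2$ and $V(\bar b)\ge v(j)-C\eta$. Taking $1/\eta$ polynomial in $\Lambda CM/\gamma$ gives (1).

Finally, the first factor of $P$ equals $r\prod_{i<m}\big(1+(1-r)^{2^i}\big)$. So $P(Mr)/r$ is computed without division, in the stated number of instructions. ∎

*Proof of Theorem 6.2.* The Cook–Levin construction turns $w$ into a sentence
$$\exists u_k\,\forall u_{k-1}\cdots\exists u_1\ \varphi$$
that is true if and only if $w\in K$. The $u_i$ are bit strings of a common exponential length. The formula $\varphi$ is a 3-CNF whose clauses are computable from their numbers in polynomial time. By padding, we may assume that $k$ is odd and that the leading bit of $u_k$ does not occur in $\varphi$.

**The construction.** View each $u_i$ as a number below $B$, a power of two. Identify an assignment with the number $j=\sum_iu_iB^{i-1}$, which is below $M=B^k$. Throughout, $j$ and $j'$ range over $\{0,\dots,M-1\}$.

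An *$i$-block* is a set of $B^i$ assignments that share $u_{i+1},\dots,u_k$. Let $\lfloor j\rfloor_i$ be the least element of the $i$-block of $j$. Put
$$S_i(j)=\sum_{l=i}^k\lfloor j\rfloor_l,\qquad A_i=M-\tfrac12+\sum_{\substack{i\le l<k\\ l\text{ odd}}}B^l,\qquad v(j)=S_1(j)+A_1+\varphi(j).$$

The function $S_1$ is linear in the bits of $j$. The truth value $\varphi(j)$ is a product of cubic polynomials, one for each clause, each mapping the unit cube to $[0,1]$. So Lemma 6.4 applies with $C=O(kM+|\varphi|)$. Take $\gamma=\Theta(1/k)$ with $k\gamma<\frac12$, and let $P$ be the resulting polynomial.

For real $z$, define the monotone functions
$$H_1(z)=\min\big(\{x\in[0,M]:P(x)\ge z\}\cup\{M\}\big),\qquad H_{i+1}(z)=\mathrm{fp}_ix.\ H_i(x+z),$$
with fixpoints taken in $[0,M]$. Let $W$ be the least power of two with $W\ge k$, and put
$$g(r)=\frac{P(Mr)}{rMW},\qquad y=\frac{1+r_1+\dots+r_{k-1}}W.$$

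The program for $g$ consists of explicit loops of exponential length and look-ups of clauses. Its constants are obtained by repeated doubling and halving. It therefore has a succinct description computable in polynomial time. After rescaling by $M$, Lemma 6.3 gives an automaton that rejects with probability $H_k(M)/M$.

**Thresholds.** To evaluate $H_k(M)$, define $\theta_1(j)=\max_{j'\le j}v(j')$ and
$$\theta_{i+1}(j)=\begin{cases}\min_{j'\ge j}\big(\theta_i(j')-j'-1\big)&\text{for odd }i,\\ \max_{j'\le j}\big(\theta_i(j')-j'\big)&\text{for even }i.\end{cases}$$

**Claim 6.5.** If $z\le\theta_i(j)-i\gamma$, then $H_i(z)\le j+\gamma$. If $z\ge\theta_i(j)+\gamma$, then $H_i(z)\ge j+1$.

For $i=1$, the two implications follow from the two parts of Lemma 6.4. For the inductive step, write $x=H_{i+1}(z)$, so that $x=H_i(x+z)$.

Let $i$ be even, so that $x$ is the least fixpoint.

- If $z\le\theta_{i+1}(j)-(i+1)\gamma$, then some $j'\le j$ satisfies $H_i(j'+\gamma+z)\le j'+\gamma$. Hence $x\le j+\gamma$.
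- If $z\ge\theta_{i+1}(j)+\gamma$, then every $j'\le j$ satisfies $H_i(j'+z)\ge j'+1$. So $x\ge j'$ implies $x\ge j'+1$. Ascending from $j'=0$ gives $x\ge j+1$.

Let $i$ be odd, so that $x$ is the greatest fixpoint.

- If $z\le\theta_{i+1}(j)-(i+1)\gamma$, then every $j'\ge j$ satisfies $H_i(j'+1+\gamma+z)\le j'+\gamma$. So $x\le j'+1+\gamma$ implies $x\le j'+\gamma$. Descending from $j'=M-1$ gives $x\le j+\gamma$.
- If $z\ge\theta_{i+1}(j)+\gamma$, then some $j'\ge j$ satisfies $H_i(j'+1+z)\ge j'+1$. Hence $x\ge j+1$.

This proves the claim.

Call the *anchor* of an $i$-block its last element for odd $i$, and its first element for even $i$. Put $\varphi_0=\varphi$, and define $\varphi_{i+1}(j)$ from the anchors $j'$ of the $i$-blocks inside the $(i+1)$-block of $j$:

- for even $i$, it is the maximum of $\varphi_i(j')$ over those anchors with $j'\le j$;
- for odd $i$, it is the minimum of $\varphi_i(j')$ over those anchors with $j'\ge j$.

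The anchor of the $i$-block of $j$ always takes part. When $j$ is the anchor of its $(i+1)$-block, all these anchors take part. By induction, the value of $\varphi_i$ at the anchor of an $i$-block is the truth value obtained by quantifying $u_i,\dots,u_1$ in $\varphi$.

**Claim 6.6.** For $1\le i\le k$ we have $\theta_i(j)=S_i(j)+A_i+\varphi_i(j)$.

The function $S_i$ is constant on $i$-blocks and grows by at least $1$ from one such block to the next. As $\varphi$ takes values in $\{0,1\}$, this gives the case $i=1$.

For the inductive step, let $\lambda(j')$ be the distance from $j'$ to the anchor of its $i$-block. By the inductive hypothesis, the expression minimised or maximised in $\theta_{i+1}(j)$ equals
$$S_{i+1}(j')+A_{i+1}+\varphi_i(j')\pm\lambda(j'),$$
with $+$ for odd $i$ and $-$ for even $i$. Choosing a non-anchor, or leaving the $(i+1)$-block of $j$, worsens this expression by at least $1$, and $\varphi_i$ can recover at most $1$. So the extremum is attained at an anchor inside that block. This proves the claim.

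**Conclusion.** Since $S_k=0$, we have $\theta_k(j)=M-\frac12+\varphi_k(j)$.

If $w\notin K$, then $\varphi_k(M-1)=0$. Claim 6.5 gives $H_k(M)=M$, so the language has measure $0$.

If $w\in K$, then there is a witness $u_k$ with leading bit $0$, so $\varphi_k(M/2-1)=1$. Claim 6.5 gives $H_k(M)<M/2$, so the language has measure greater than $\frac12$. ∎

Lemma 6.3 also gives a converse to the algebraicity results of [13, 15].

**Corollary 6.7.** The measures of regular tree languages are exactly the algebraic numbers in $[0,1]$. Each of them is attained by a non-deterministic safety automaton over $\{0,1\}$.

*Proof.* Let $\alpha\in[0,1]$ be algebraic. A dyadic number is obtained by reading finitely many labels, so assume that $\alpha$ is not dyadic. Choose an interval $[j2^{-e},(j+1)2^{-e}]$ that contains $\alpha$ and none of its other conjugates. Write $\alpha=(j+1-\beta)2^{-e}$.

Then $\beta$ is the only root in $[0,1]$ of a polynomial $y-r\,g(r)$ with dyadic coefficients, scaled so that $0<y\le1$. Lemma 6.3, with $k=1$, gives a safety automaton whose language has measure $1-\beta$.

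The required automaton first reads $e$ labels. On $j$ of the outcomes it accepts, on one it runs the previous automaton in a fresh subtree, and on the others it rejects. ∎

## 7. Conclusions and future work

Computing the measure of a language given by a parity automaton takes doubly exponential time, and this cannot be improved even for safety automata. For FO without descendant, the positive measure problem is 2AEXP(poly)-complete.

We have not found the exact complexity of the decision problems for automata. Comparison with a rational number is in EXPSPACE. It is NEXP-hard for safety automata and AEXP(poly)-hard in general.

For a fixed number of priorities, formula (2) has a bounded number of quantifier blocks. A recent preprint [11] places sentences of this kind in the counting hierarchy. That result puts our problem, for fixed $d$, in the exponential analogue of the counting hierarchy, which is evidence against EXPSPACE-hardness in this case. Whether an unbounded number of priorities gives EXPSPACE-hardness remains open.

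It would also be interesting to know whether the degree of the measure is always $2^{2^{O(n)}}$, regardless of the number of priorities.

## References

[1] D. Aldous, A. Bandyopadhyay. A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* 15, 2005.

[2] A. Arnold, D. Niwiński. *Rudiments of μ-Calculus.* Elsevier, 2001.

[3] T. Chen, K. Dräger, S. Kiefer. Model checking stochastic branching processes. *MFCS*, 2012.

[4] K. Etessami, C. Papadimitriou, A. Rubinstein, M. Yannakakis. Tarski's theorem, supermodular games, and the complexity of equilibria. arXiv:1909.03210.

[5] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56, 2009.

[6] J. Ferrante, C. Rackoff. *The Computational Complexity of Logical Theories.* Springer, 1979.

[7] T. Gogacz, H. Michalewski, M. Mio, M. Skrzypczak. Measure properties of regular sets of trees. *Inform. and Comput.* 256, 2017.

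[8] T. Johnson, M. Podder, F. Skerman. Random tree recursions: which fixed points correspond to tangible sets of trees? arXiv:1808.03019.

[9] D. Kuske, M. Lohrey. Automatic structures of bounded degree revisited. arXiv:0810.4998.

[10] A. K. Lenstra, H. W. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261, 1982.

[11] A. Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514.

[12] H. Michalewski, M. Mio. On the problem of computing the probability of regular sets of trees. *FSTTCS*, 2015.

[13] D. Niwiński, P. Parys, M. Skrzypczak. On the computability of measures of regular sets of infinite trees. arXiv:2304.12158. Conference version: The probabilistic Rabin tree theorem, *LICS*, 2023.

[14] D. Niwiński, M. Przybyłko, M. Skrzypczak. Computing measures of weak-MSO definable sets of trees. *ICALP*, 2020. arXiv:2410.13479.

[15] M. Przybyłko, M. Skrzypczak. The uniform measure of simple regular sets of infinite trees. arXiv:2001.11576.

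[16] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I–III. *J. Symbolic Comput.* 13, 1992.
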